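\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[One-Level Density Beyond the Transition]{The One-Level Density of a Symplectic Family of Hecke $L$-Functions Beyond the Transition Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waxman computed the one-level density of the first $K$ angular Hecke characters of $\Q(i)$ when $\operatorname{supp}(\widehat f)\subset(-1,1)$, and predicted a transition at $1$ in both the main term and the lower order term. His characters are the case $Q=1$ of the family of anticyclotomic characters of frequency at most $2K$ and level at most $Q$. We extend his formula unconditionally to the closed interval $[-1,1]$, uniformly in $K$ and $Q$. Under GRH we prove the prediction of the Ratios Conjecture, with a power saving, for any support smaller than $1+\log Q/\log(KQ)$. Both transitions therefore occur once $Q$ is an arbitrarily small power of $K$, and the proportion of non-vanishing central values then exceeds $75\%$. If $Q$ is a large enough power of $K$, any zero-free half-plane can replace GRH in crossing the transition. For $Q=1$ we do not cross it, and we show that doing so with a power saving would give infinitely many primes $n^2+1$.
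\end{abstract}
\maketitle

\section{Introduction}

\subsection{One-Level Densities and the Symplectic Transition}
We call $f(x)=\int_\R\widehat f(u)e^{2\pi iux}\,du$ a \textbf{test function of support $\sigma$} if $\widehat f$ is smooth, even, and supported in $[-\sigma,\sigma]$. Let $\F$ be a finite family of $L$-functions with analytic conductors of size about $e^{2M}$. Its \textbf{one-level density} is
\[
D_1(\F;f):=\frac1{|\F|}\sum_{L\in\F}\sum_{\gamma}f\Big(\frac{\gamma M}{\pi}\Big),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L$, with multiplicity. For a symplectic family, Katz and Sarnak \cite{KS} predict the limit
\[
\widehat f(0)-\frac12\int_{-1}^1\widehat f(u)\,du .
\]
When $\sigma\le1$, this limit comes from the gamma factors and the squares of primes. When $\sigma>1$, the oscillating terms in the explicit formula must supply a further main term. \"Ozl\"uk and Snyder \cite{OS} found this term, under GRH, for quadratic Dirichlet $L$-functions. Fiorilli, Parks and S\"odergren \cite{FPS} showed that the lower order terms of that family also change at $1$. Fouvry and Iwaniec \cite{FI} passed the point $1$ for class group $L$-functions, again conditionally, by averaging over the field.

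Waxman \cite{Wax} studied the characters $\Xi_k((z))=(z/\bar z)^{2k}$ of $\Z[i]$, for $1\le k\le K$. With $M=\log K$ and $\sigma<1$ he proved that
\begin{equation}\label{wax}
D_1=\widehat f(0)-\frac{f(0)}2+c_*\frac{\widehat f(0)}M+O(M^{-2})
\end{equation}
for an explicit constant $c_*$, and deduced that under GRH at least $75\%$ of the central values are non-zero. Using the Ratios Conjecture \cite{CFZ}, he predicted that for $\sigma>1$ a multiple of $\widehat f(1)/M$ appears as well. Holm \cite{Holm} treated the imaginary quadratic fields of class number one in the same range $\sigma<1$. We know of no result for these families with $\sigma>1$. A theorem of Gou, Wang and Xu \cite[Theorem 1.4]{GWX} suggests why: GRH and the Ratios Conjecture for the $\Xi_k$ imply the expected asymptotic formula for primes $n^2+1$.

\subsection{Main Results}
The $\Xi_k$ are the unramified members of a larger group, the \textit{anticyclotomic characters} of $\Q(i)$. These are the Hecke characters
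\begin{equation}\label{xi}
\xi_{\chi,m}((z))=\chi(z)(z/\bar z)^m,\qquad m\in\Z,\quad \chi(i)=(-1)^m,
\end{equation}
where $\chi$ is a primitive character of $G_q:=(\Z[i]/q)^\times/(\Z/q)^\times$. We call $q$ the \textit{level} and $m$ the \textit{frequency}. For positive integers $K,Q$ with $KQ$ large, put
\[
\F=\F(K,Q):=\{\xi_{\chi,m}:1\le m\le 2K,\ q\le Q\},
\]
\[
M:=\log(KQ),\qquad \nu:=\frac{\log Q}{\log (KQ)}\in[0,1].
\]
Then $\F(K,1)$ is exactly Waxman's family. We write $\langle\cdot\rangle$ for the average over $\F$, $\chi_4$ for the non-principal character modulo $4$, and $\gamma_0$ for Euler's constant.

Let $\mathcal R(K,Q;f)$ be the value of $D_1(\F;f)$ predicted by the ratios recipe; it is defined in \eqref{R}. In Section 4 we show that, for every test function,
\begin{equation}\label{expansion}
\mathcal R(K,Q;f)=\widehat f(0)-\frac12\int_{-1}^1\widehat f(u)\,du+\frac{c(K,Q)}{M}\big(\widehat f(0)-\widehat f(1)\big)+O(M^{-2}).
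\end{equation}
Here $c(K,Q)$ is the bounded quantity given by
\begin{align*}
c(K,Q)&:=c_0+\Big\langle\log\frac{q}{\pi KQ}+\frac{\Gamma'}{\Gamma}\Big(m+\frac12\Big)+\sum_{p\mid q}\frac{(1-\chi_4(p))\log p}{p-1}\Big\rangle,\\
c_0&:=\gamma_0-\frac{L'}{L}(1,\chi_4)-2\sum_{p\equiv3\,(4)}\frac{\log p}{p^2-1}.
\end{align*}
All estimates in this paper are uniform in $K$ and $Q$. By GRH we mean the Riemann Hypothesis for the characters \eqref{xi}, of all levels and frequencies.

\begin{theorem}\label{thmGRH}
Assume GRH, and let $f$ have support $\sigma$, where $1\le\sigma\le1+\nu$. Then
\[
D_1(\F(K,Q);f)=\mathcal R(K,Q;f)+O_{f,\eps}\big((KQ)^{-(1+\nu-\sigma)/2+\eps}\big).
\]
In particular, $D_1(\F(K,Q);f)$ is given by the right side of \eqref{expansion} whenever $\sigma\le1+\nu-\delta$ for a fixed $\delta>0$.
\end{theorem}

If $Q\asymp K^\eta$ with any fixed $\eta>0$, the range is $\sigma<(1+2\eta)/(1+\eta)$. This passes the point $1$, so both of the transitions predicted in \cite{Wax} take place. For fixed $K$ the range is $\sigma<2$. We have $|\F|\asymp KQ^2$, and the conductors are of size about $C=(KQ)^2$. Thus $1+\nu$ is asymptotic to $2\log|\F|/\log C$, the quantity singled out in \cite{Wax} as the natural bound for the support.

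Less than GRH is needed to cross the transition. For $\frac12\le\Theta<1$, let $\mathrm{ZF}(\Theta)$ be the hypothesis that no $L$-function of a character \eqref{xi} vanishes in $\Re s>\Theta$.

\begin{theorem}\label{thmZF}
Assume $\mathrm{ZF}(\Theta)$, and put
\[
\lambda:=\frac{2(1-\Theta)}{3-\Theta},\qquad \sigma_\Theta:=\frac{1+\lambda\nu}{1+\lambda(2\Theta-1)}.
\]
If $f$ has support $\sigma$, where $1\le\sigma\le\sigma_\Theta$, then
\[
D_1(\F(K,Q);f)=\mathcal R(K,Q;f)+O_{f,\Theta,\eps}\big((KQ)^{-(\sigma_\Theta-\sigma)+\eps}\big).
\]
\end{theorem}

Note that $\sigma_\Theta>1$ exactly when $\nu>2\Theta-1$. Zero-free half-planes have recently been announced for Hecke characters of finite order \cite{OAI,Liu}. Since $\mathrm{ZF}(\Theta)$ also concerns characters of infinite order, we keep it as a hypothesis. With no hypothesis we prove the following.

\begin{theorem}\label{thmU}
If $f$ has support $1$, then
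\[
D_1(\F(K,Q);f)=\widehat f(0)-\frac{f(0)}2+c(K,Q)\frac{\widehat f(0)}M+O_f(M^{-2}).
\]
\end{theorem}

By Stirling's formula, $c(K,1)=c_0+\log\frac2\pi-1+O(M/K)$. The case $Q=1$ is therefore \eqref{wax}, with the endpoint $\sigma=1$ now allowed.

\begin{corollary}\label{cor}
Assume GRH, and let $KQ\to\infty$ with $\nu\to\nu_0$. Then
\[
\liminf\frac{\#\{\xi\in\F(K,Q):L(\frac12,\xi)\ne0\}}{|\F(K,Q)|}\ge1-\frac1{4(1+\nu_0)^2}.
\]
\end{corollary}

This bound is $3/4$ for $Q=1$, $8/9$ for $Q=K$, and $15/16$ for fixed $K$.

One would most like to have $\sigma>1$ for $Q=1$ itself, and we do not obtain this. The next result shows that the range of Theorem \ref{thmGRH} cannot be enlarged at $Q=1$, with any power saving, without solving Landau's problem. Its proof adapts the angular detector of \cite{GWX}, and uses neither GRH nor an asymptotic formula for ratios.

\begin{proposition}\label{landau}
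Suppose there are $\sigma>1$ and $\delta>0$ such that
\[
D_1(\F(K,1);f)=\mathcal R(K,1;f)+O_f(K^{-\delta})
\]
for every test function of support $\sigma$. Then $n^2+1$ is prime for infinitely many $n$.
\end{proposition}

To prove Theorems \ref{thmGRH} and \ref{thmZF}, we use orthogonality to write the contribution of a Gaussian prime $a+bi$ as a sum over the divisors $d$ of $b$. When $d$ is large we pass to $|b|/d$, as in Titchmarsh's divisor problem \cite{Tit}. The principal character to the new modulus gives a main term, which the functional equation of $\zeta(s)$ turns into the second term of the ratios recipe. Divisor switching is used for Dirichlet characters in \cite{CIS,FM}. Young \cite{Young} uses it to prove a large sieve for self-dual Eisenstein series, which form the split analogue of our family.

Section 2 collects facts about the characters. Section 3 sets out the ratios prediction, and Section 4 proves \eqref{expansion}. The theorems and the corollary are proved in Section 5, and Proposition \ref{landau} in Section 6.

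\medskip\noindent\textbf{Notation.} We always take $\sigma\ge1$ and put
\[
A:=(KQ)^\sigma,\qquad V(x):=\widehat f\Big(\frac{\log x}M\Big),
\]
so that $V$ is supported in $[1/A,A]$. The Mellin transform is $\widetilde V(v)=\int_0^\infty V(x)x^{v-1}dx$. Integration by parts gives, for every $N$,
\begin{equation}\label{Vdecay}
\widetilde V(v)\ll_N MA^{|\Re v|}(1+M|v|)^{-N}.
\end{equation}
We write $z=a+bi=|z|e^{i\theta}$. The small number $\eps>0$ may change at each occurrence. Implied constants may depend on $f$, $\Theta$ and $\eps$.

\section{Hecke Characters}

The group $G_q$ has order
\[
h(q)=q\prod_{p\mid q}\Big(1-\frac{\chi_4(p)}p\Big)=q\sum_{\ell\mid q}\frac{\mu(\ell)\chi_4(\ell)}{\ell}.
\]
We extend its characters to $\Z[i]$ by zero. A character is \textit{primitive} if it does not factor through $G_d$ for a proper divisor $d$ of $q$. There are $h^*(q)$ primitive characters, where $h^*=\mu*h=\mathrm{id}*\mu*\mu\chi_4$. Each is paired in \eqref{xi} with exactly $K$ frequencies $m\in[1,2K]$, so
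\[
|\F|=K\sum_{q\le Q}h^*(q)\asymp KQ^2 .
\]

Let $\xi=\xi_{\chi,m}$ have level $q$. Since $\chi(\bar z)=\overline{\chi(z)}$, we have $L(s,\xi)=L(s,\bar\xi)$, and the conductor of $\xi$ is stable under conjugation. It is thus $(d)$ or $(d(1+i))$ for an integer $d$. The second case cannot occur, because every $z\equiv1\pmod d$ is congruent to a rational integer modulo $d(1+i)$. Hence the conductor is $(q)$.

For $m\ge1$, Hecke's theorem says that $(q/\pi)^s\Gamma(s+m)L(s,\xi)$ is entire and satisfies a functional equation under $s\mapsto1-s$. The root number is $1$. Indeed, $\xi$ is trivial on the ideles of $\Q$, so its local root number at each place $v$ is $\xi_v(i)$. This is the theorem of Fr\"ohlich and Queyrut \cite{FQ} at the finite places, and at infinity both numbers are $(-1)^m$. Their product over all $v$ is $1$. Therefore
\[
L(\tfrac12+r,\xi)=q^{-2r}X_m(r)L(\tfrac12-r,\xi),\qquad X_m(r):=\pi^{2r}\frac{\Gamma(m+\frac12-r)}{\Gamma(m+\frac12+r)},
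\]
and the order of vanishing at $\frac12$ is even. Stirling's formula gives
\begin{equation}\label{stirling}
X_m(r)\ll(m+|r|)^{-2\Re r}\qquad(|\Re r|\le1,\ m\ge1).
\end{equation}
For $\Re r>0$, the beta integral \cite[3.892.1]{GR} and the reflection formula give
\[
\int_0^\pi e^{2im\theta}(\sin\theta)^{2r-1}d\theta=2(2\pi)^{-2r}\Gamma(2r)\cos(\pi r)X_m(r).
\]
By the functional equation of $\zeta$, it follows that
\begin{equation}\label{beta}
\zeta(2r)\int_0^\pi e^{2im\theta}(\sin\theta)^{2r-1}d\theta=\zeta(1-2r)X_m(r).
\end{equation}

We next record the orthogonality relation. If $z$ is coprime to $d$, its class in $G_d$ is trivial exactly when $d\mid b$. By M\"obius inversion, for $z$ coprime to $q$,
\begin{equation}\label{prim}
\sum_{\chi\in\widehat{G_q}\ \mathrm{primitive}}\chi(z)=\sum_{d\mid(q,b)}\mu(q/d)h(d).
\end{equation}
Put
\begin{equation}\label{E}
E(\theta):=\sum_{m=1}^{2K}e^{2im\theta}=\frac{e^{i\theta}(e^{4iK\theta}-1)}{2i\sin\theta},\qquad\text{so that}\quad|E(\theta)|\le\frac{|z|}{|b|}.
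\end{equation}
Averaging $\chi(z)e^{2im\theta}$ over the four generators of an ideal detects the condition $\chi(i)=(-1)^m$. Hence, for an ideal $\A$ coprime to $q$,
\begin{equation}\label{orth}
\sum_{\substack{\xi\text{ of level }q\\1\le m\le2K}}\xi(\A)=\frac14\sum_{(z)=\A}E(\theta)\sum_{d\mid(q,b)}\mu(q/d)h(d).
\end{equation}

\section{Ratios Conjecture}

\subsection{The Prediction}
At an unramified prime, the local average of the ratio $L(\frac12+\alpha,\xi)/L(\frac12+\gamma,\xi)$ found in \cite[Section 3]{Wax} is
\[
\mathcal G_p(\alpha,\gamma)=\frac{1-(1+\chi_4(p))p^{-1-\alpha-\gamma}+\chi_4(p)p^{-1-2\gamma}}{1-p^{-1-2\alpha}}.
\]
At $p\mid q$ the Euler factor is $1$. The recipe of \cite{CFZ} therefore models the ratio by
\[
\prod_{p\nmid q}\mathcal G_p(\alpha,\gamma)+q^{-2\alpha}X_m(\alpha)\prod_{p\nmid q}\mathcal G_p(-\alpha,\gamma),
\]
the products being continued analytically. Differentiating in $\alpha$ at $\alpha=\gamma=r$, one obtains for $-\frac{L'}L(\frac12+r,\xi)$ the model
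\[
U_q(r)+\zeta(1-2r)B(r)\,q^{-2r}\beta_r(q)X_m(r),
\]
where
\[
U_q(r):=\sum_{p\nmid q}\frac{(1-\chi_4(p))\log p}{p^{1+2r}-1},\qquad B(r):=\prod_p\Big(1+\chi_4(p)\frac{p^{-2r}-1}{p-1}\Big),
\]
\[
\beta_r(q):=\prod_{p\mid q}\frac{p-p^{2r}}{p-1+\chi_4(p)(p^{-2r}-1)} .
\]
Here $\Re r>0$, and products over primes are taken in increasing order. The function $B(r)$ equals $L(1+2r,\chi_4)/L(1,\chi_4)$ times an Euler product which converges absolutely for $\Re r>-\frac14$.

This heuristic serves only to motivate the following definition. We set
\begin{equation}\label{R}
\mathcal R(K,Q;f):=W_f+S_{\rm diag}+S_\Gamma,
\end{equation}
where
\begin{align*}
W_f&:=\frac1M\int_\R f(\tau)\Big\langle\log\frac q\pi+\Re\frac{\Gamma'}\Gamma\Big(m+\frac12+\frac{\pi i\tau}M\Big)\Big\rangle d\tau,\\
S_{\rm diag}&:=-\frac1{M\pi i}\int_{(\eps)}\widetilde V(2r)\langle U_q(r)\rangle\,dr,\\
S_\Gamma&:=-\frac1{M\pi i}\int_{(\eps)}\widetilde V(2r)\zeta(1-2r)B(r)\big\langle q^{-2r}\beta_r(q)X_m(r)\big\rangle\,dr .
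\end{align*}
For $Q=1$ this is the prediction of \cite[Section 4]{Wax}, with the gamma quotient left exact.

\subsection{Averaging over the Level}
The product
\[
Z(r):=\prod_p\Big(1+\chi_4(p)\frac{p^{-2r}-p^{-1}}{p-\chi_4(p)}\Big)
\]
converges absolutely for $\Re r>0$. Define $\T_0$ by
\begin{equation}\label{T0}
\T_0(2-2r):=\frac2\pi\widetilde V(2r)Z(r)\zeta(1-2r)\sum_{m=1}^{2K}X_m(r).
\end{equation}
Then $\T_0(s)$ is holomorphic for $0<\Re s<2$. By \eqref{Vdecay} and \eqref{stirling}, for $\kappa$ in a compact subset of $(0,2)$,
\begin{equation}\label{T0bound}
\T_0(\kappa+it)\ll_N A^{2-\kappa+\eps}(1+|t|)^{-N}\sum_{m\le2K}m^{\kappa-2}.
\end{equation}

\begin{lemma}\label{level}
We have
\[
-M|\F|S_\Gamma=\frac1{2\pi i}\int_{(2-\eps)}\frac{\T_0(s)}{\zeta(s)}Q^s\frac{ds}s+O\big((KQ)^{1+\eps}\big).
\]
\end{lemma}

\begin{proof}
Let $\Re r=\eps$. By \eqref{prim} with $z=i$, there are $\frac12(h^*(q)+(-1)^m\mu(q))$ characters of level $q$ and frequency $m$. Since $\beta_r(p)=1+O(p^{2\eps-1})$, the term $\mu(q)$ contributes $O((KQ)^{1+\eps})$.

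Write $h^*\beta_r=\mathrm{id}*g$. Then $g$ is multiplicative, and
\[
g(p)=(p-1-\chi_4(p))\beta_r(p)-p,\qquad g(p^2)=\chi_4(p)\beta_r(p),
\]
while $g(p^j)=0$ for $j\ge3$. Thus $g(\ell)\ll\ell^{3\eps}$. Using
\[
\sum_{n\le y}n^{1-2r}=\frac{y^{2-2r}}{2-2r}+O((1+|r|)y)\qquad(y\ge1),
\]
we find that
\[
\sum_{q\le Q}h^*(q)\beta_r(q)q^{-2r}=\frac{Q^{2-2r}}{2-2r}\sum_{\ell\ge1}\frac{g(\ell)}{\ell^2}+O\big((1+|r|)Q^{1+3\eps}\big).
\]
Put $x=p^{-2r}$, $y=1/p$ and $\chi=\chi_4(p)$. The Euler factor of $B(r)\sum g(\ell)\ell^{-2}$ at $p$ is
\begin{multline*}
1-y+\chi y(x-1)+y\Big(1-\frac yx\Big)(1-\chi y-\chi y^2)\\
=(1-\chi y-\chi y^2+\chi xy)\Big(1-\frac{y^2}x\Big).
\end{multline*}
The Euler factor of $Z(r)$ is $(1-\chi y-\chi y^2+\chi xy)/(1-\chi y)$, and $L(1,\chi_4)=\pi/4$. Hence
\[
B(r)\sum_{\ell\ge1}\frac{g(\ell)}{\ell^2}=\frac4\pi\cdot\frac{Z(r)}{\zeta(2-2r)}.
\]
Insert this in the definition of $S_\Gamma$, estimate the errors by \eqref{Vdecay} and \eqref{stirling}, and set $s=2-2r$.
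\end{proof}

\section{Explicit Computations}

In this section we prove \eqref{expansion}. No hypothesis on zeros is used.

\begin{lemma}\label{taylor}
Let $H(r)$ be holomorphic and $O(1)$ in a fixed disc $|r|\le r_0$. Suppose it is also holomorphic and $O((1+|r|)^C/\Re r)$ in the strip $0<\Re r\le\frac1{10}$, for a fixed $C\ge0$. Then for $y\in\{0,1\}$,
\[
\frac1{M\pi i}\int_{(\eps)}\widetilde V(2r)e^{-2rMy}\frac{H(r)}{2r}\,dr=H(0)\int_y^\infty\widehat f(u)\,du+\frac{H'(0)}{2M}\widehat f(y)+O(M^{-2}).
\]
\end{lemma}

\begin{proof}
Move to $\Re r=1/M$. There $H(r)-H(0)-H'(0)r$ is $O(|r|^2)$ if $|r|\le r_0/2$, and $O(M|r|^{C+1})$ otherwise. By \eqref{Vdecay}, this difference contributes $O(M^{-2})$. The two remaining terms are evaluated by Mellin inversion.
\end{proof}

Put $\varrho(q):=\prod_{p\mid q}(1+p^{-1/2})$. At most $h(q)\le q\varrho(q)$ characters have a given level and frequency, and $\varrho^2$ has bounded mean value. Therefore
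\begin{equation}\label{avg}
\big\langle(K/m)^{1/5}(Q/q)^{1/5}\varrho(q)\big\rangle\ll1.
\end{equation}
In particular $c(K,Q)\ll1$.

\subsection{Computing $W_f$}
Uniformly for $m\ge1$ and real $t$, we have $\Re\frac{\Gamma'}\Gamma(m+\frac12+it)=\frac{\Gamma'}\Gamma(m+\frac12)+O(t^2)$. Hence
\begin{equation}\label{Wf}
W_f=\widehat f(0)+\frac{\widehat f(0)}M\Big\langle\log\frac q{\pi KQ}+\frac{\Gamma'}\Gamma\Big(m+\frac12\Big)\Big\rangle+O(M^{-3}).
\end{equation}

\subsection{Computing $S_{\rm diag}$}
A comparison of Euler factors shows that
\[
U_1(r)=-\frac{\zeta'}\zeta(1+2r)+\frac{L'}L(1+2r,\chi_4)+2\sum_{p\equiv3\,(4)}\frac{\log p}{p^{2+4r}-1}.
\]
Near $0$ this is $\frac1{2r}-c_0+O(|r|)$. Also $U_q(r)-U_1(r)\ll\varrho(q)$ for $|\Re r|\le\frac1{10}$. By \eqref{avg}, Lemma \ref{taylor} applies with $H(r)=2r\langle U_q(r)\rangle$ and $y=0$. It gives
\begin{equation}\label{Sdiag}
S_{\rm diag}=-\frac{f(0)}2+\frac{\widehat f(0)}M\Big(c_0+\Big\langle\sum_{p\mid q}\frac{(1-\chi_4(p))\log p}{p-1}\Big\rangle\Big)+O(M^{-2}).
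\end{equation}

\subsection{Computing $S_\Gamma$}
Now take $y=1$ and
\[
H(r)=-2r\zeta(1-2r)B(r)\big\langle(KQ/q)^{2r}\beta_r(q)X_m(r)\big\rangle .
\]
For $|\Re r|\le\frac1{10}$, the function $\beta_r(p)$ is holomorphic and equals $1+O(p^{-4/5})$. By \eqref{stirling} and \eqref{avg}, $H$ has polynomial growth in this strip, uniformly in $K$ and $Q$. Clearly $H(0)=1$. At $r=0$, the logarithmic derivatives of $-2r\zeta(1-2r)B(r)$, of $\beta_r(p)$ and of $X_m(r)$ are respectively
\[
-2c_0,\qquad-\frac{2(1-\chi_4(p))\log p}{p-1},\qquad2\log\pi-2\frac{\Gamma'}\Gamma\Big(m+\frac12\Big).
\]
So $H'(0)=-2c(K,Q)$, and
\begin{equation}\label{SG}
S_\Gamma=\int_1^\infty\widehat f(u)\,du-\frac{c(K,Q)}M\widehat f(1)+O(M^{-2}).
\end{equation}
Adding \eqref{Wf}, \eqref{Sdiag} and \eqref{SG} proves \eqref{expansion}.

\section{Proofs of the Theorems and of Corollary \ref{cor}}

\subsection{Explicit Formula}
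Since $L(s,\xi)=L(s,\bar\xi)$, the explicit formula \cite[Theorem 5.12]{IK} gives
\[
D_1(\F;f)=W_f-\frac1M\sum_\A\frac{\Lambda(\A)\langle\xi(\A)\rangle}{\sqrt{N\A}}V(\sqrt{N\A}),
\]
where $\Lambda(\mathfrak p^j)=\log N\mathfrak p$.

\subsection{Ramified and Inert Primes}
The powers of inert primes and the even powers of $(1+i)$ are the ideals $(p^j)$ with $\chi_4(p)\ne1$. On such an ideal $\Lambda=(1-\chi_4(p))\log p$, while $\xi$ is $1$ if $p\nmid q$ and $0$ otherwise. By Mellin inversion, these ideals contribute exactly $S_{\rm diag}$.

On every odd power of $(1+i)$ the value of $\xi$ is $\xi((1+i))$. By \eqref{E} and \eqref{orth}, the sum of this value over $\F$ is $O(Q)$. So the odd powers contribute $O(1/KQ)$.

\subsection{Split Primes}
Let $\PP$ be the set of $z\in\Z[i]$ which generate a positive power of a split prime. For $z\in\PP$ we have $ab\ne0$ and $(a,b)=1$, so $z$ is coprime to every divisor of $b$. For $q\ge1$ put
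\[
P(q):=\frac14\sum_{z\in\PP}\frac{\Lambda(z)V(|z|)}{|z|}E(\theta)\sum_{d\mid(q,b)}\mu(q/d)h(d).
\]
By \eqref{E}, each $z$ contributes $O(A^\eps)$. Only $O((Aq)^\eps)$ of the $z$ with $|z|\le A$ share a factor with $q$. Thus \eqref{orth} gives
\begin{equation}\label{Pq}
P(q)=\sum_{\substack{\xi\text{ of level }q\\1\le m\le2K}}\frac14\sum_{z\in\PP}\frac{\Lambda(z)\xi((z))}{|z|}V(|z|)+O((Aq)^\eps),
\end{equation}
and therefore
\begin{equation}\label{reduction}
D_1(\F;f)=W_f+S_{\rm diag}-\frac1{M|\F|}\sum_{q\le Q}P(q)+O\big((KQ)^{-1+\eps}\big).
\end{equation}

\subsubsection{Proof of Theorem \ref{thmU}}
The function $\widehat f$ vanishes to infinite order at $\sigma$, so $V(x)\ll_N M^{-N}\log^N(A/x)$ for $1\le x\le A$. It follows that $\sum_a|V(|a+bi|)|\ll_NAM^{-N}$, uniformly in $b\ne0$. Using \eqref{E} and renaming $N$, we get
\begin{equation}\label{trivial}
P(q)\ll_N AM^{-N-1}\sum_{d\mid q}h(d)\sum_{\substack{0<|b|\le A\\d\mid b}}\frac1{|b|}\ll_N AM^{-N}\sum_{d\mid q}\frac{h(d)}d .
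\end{equation}
Hence $\sum_{q\le Q}P(q)\ll_NAQM^{1-N}$. When $\sigma=1$ we have $AQ\asymp|\F|$, and the theorem follows from \eqref{reduction}, \eqref{Wf} and \eqref{Sdiag}. \qed

\subsubsection{Primes with $n\mid b$}
For the rest of Section 5 we assume $\mathrm{ZF}(\Theta)$. Let $\xi$ have level $q$ and frequency $m\in\Z$. By the partial fraction expansion \cite[Proposition 5.7]{IK}, we have $\frac{L'}L(s,\xi)\ll\log(q(2+|m|+|s|))$ for $\Re s\ge\Theta+\eps$, apart from the pole at $1$ when $\xi$ is trivial. Perron's formula, truncated at height $A^4$, then gives
\begin{equation}\label{PNT}
\frac14\sum_{\substack{z\in\PP\\|z|\le x}}\frac{\Lambda(z)\xi((z))}{|z|^{1+it}}=\mathbf 1_{\xi=1}\frac{2x^{1-it}}{1-it}+O\big(A^{2\Theta-1}(Aq(1+|m|+|t|))^\eps\big)
\end{equation}
for $1\le x\le A$ and $t\in\R$. Here we have discarded the non-split primes, at a cost of $O(\log A)$.

\begin{lemma}\label{equi}
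Let $\Phi(e^{u+i\theta})=e^{-it_0u+2ij\theta}\phi(u,\theta)$, where $t_0\in\R$, $j\in\Z$, and $\phi$ is smooth on $\R\times\R/\pi\Z$. Suppose that $\phi$ is supported in a subset of $\{|u|\le\log A\}$ of measure $O(\delta)$, and that for some $H\ge1$,
\[
\phi,\ \partial_u\phi\ll1,\qquad\partial_\theta\phi,\ \partial_u\partial_\theta\phi\ll H.
\]
Then for every $n\ge1$,
\begin{multline*}
\frac14\sum_{\substack{z\in\PP\\n\mid b}}\frac{\Lambda(z)}{|z|}\Phi(z)=\frac1{\pi h(n)}\int_\C\frac{\Phi(z)}{|z|}\,da\,db\\
+O\big((\delta H)^{1/2}A^{2\Theta-1}(AnH(1+|j|+|t_0|))^\eps\big).
\end{multline*}
\end{lemma}

\begin{proof}
For $z\in\PP$ we have $\mathbf 1_{n\mid b}=h(n)^{-1}\sum_{\chi\in\widehat{G_n}}\chi(z)$. The average of $\chi(z)e^{2im\theta}$ over the units is either zero or a character induced by one of the form \eqref{xi}. The latter is trivial only if $\chi$ is trivial and $m=0$. Passing to the primitive character in \eqref{PNT} costs $O(\log2n)$. Therefore
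\begin{multline*}
\frac14\sum_{\substack{z\in\PP,\ n\mid b\\|z|\le A}}\frac{\Lambda(z)e^{2im\theta}}{|z|^{1+it}}=\frac1{\pi h(n)}\int_{|z|\le A}\frac{e^{2im\theta}}{|z|^{1+it}}\,da\,db\\
+O\big(A^{2\Theta-1}(An(1+|m|+|t|))^\eps\big).
\end{multline*}
Expand $\phi(u,\theta)=\sum_m\int_\R\widehat\phi(m,t)e^{2im\theta-itu}dt$, and apply this estimate with $(m+j,t+t_0)$ in place of $(m,t)$. By Plancherel's theorem,
\[
\sum_m\int_\R|\widehat\phi(m,t)|^2(1+t^2)(1+m^2/H^2)\,dt\ll\delta .
\]
The Cauchy--Schwarz inequality now gives
\[
\sum_m\int_\R|\widehat\phi(m,t)|(1+|m|+|t|)^\eps dt\ll(\delta H)^{1/2}H^\eps,
\]
and the lemma follows.
\end{proof}

\subsubsection{Switching Divisors}
For $\Re s>1$ we have
\begin{equation}\label{dirichlet}
\sum_{q\ge1}\frac{P(q)}{q^s}=\frac{\T(s)}{\zeta(s)},\qquad\T(s):=\frac14\sum_{z\in\PP}\frac{\Lambda(z)V(|z|)}{|z|}E(\theta)\sum_{d\mid b}\frac{h(d)}{d^s}.
\end{equation}
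The sum $\T(s)$ is finite, hence entire. The central step is to approximate it by the function $\T_0$ of \eqref{T0}.

\begin{proposition}\label{switch}
Fix $\kappa\in[\frac12,1)$. For $s=\kappa+it$ and $1\le D\le A$,
\[
\T(s)-\T_0(s)\ll(A|s|)^\eps D^{-\kappa}\Big(|s|^{1/2}A^{2\Theta}+\min\big(KA^{2\Theta-1}D^2,\,AD\big)\Big).
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\omega$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Write $\T=\T_1+\T_2$, where the divisor $d$ has weight $1-\omega(d/D)$ in $\T_1$ and weight $\omega(d/D)$ in $\T_2$.

\smallskip\noindent\textbf{Small divisors.}
For each $d\le2D$ and $1\le m\le2K$, apply Lemma \ref{equi} to $V(|z|)e^{2im\theta}$, with modulus $d$, $\delta=\log A$ and $H=1$. The main term vanishes because $m\ne0$. Hence
\[
\T_1\ll KA^{2\Theta-1+\eps}D^{2-\kappa}.
\]
Alternatively, \eqref{E} shows that the sum over $z$ with $d\mid b$ is $O(A^{1+\eps}/d)$. So also $\T_1\ll A^{1+\eps}D^{1-\kappa}$.

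\smallskip\noindent\textbf{Large divisors.}
Put $d=|b|/n$ and expand $h(d)/d$ as a sum over $\ell\mid d$. This gives
\begin{equation}\label{T2}
\T_2=\sum_{n,\ell\le A}\frac{\mu(\ell)\chi_4(\ell)}\ell\cdot\frac14\sum_{\substack{z\in\PP\\n\ell\mid b}}\frac{\Lambda(z)}{|z|}\Phi_n(z),
\end{equation}
where
\[
\Phi_n(z):=V(|z|)E(\theta)\Big(\frac{|b|}n\Big)^{1-s}\omega\Big(\frac{|b|}{nD}\Big).
\]
Let $\omega_\kappa(y)=y^{-\kappa}\omega(y)$, and note that $(y\frac d{dy})^j\omega_\kappa(y)\ll_j1$. By \eqref{E},
\[
\Phi_n(e^{u+i\theta})=\frac{A}{2i\,n^{1-it}D^\kappa}\,(e^{4iK\theta}-1)\,e^{-itu}\,\phi_n(u,\theta),
\]
where
\[
\phi_n(u,\theta)=\frac{e^uV(e^u)}A\,e^{i\theta}\operatorname{sgn}(\sin\theta)\,|\sin\theta|^{-it}\,\omega_\kappa\Big(\frac{e^u|\sin\theta|}{nD}\Big).
\]
The function $\phi_n$ is smooth and $\pi$-periodic in $\theta$, and it vanishes unless $|\sin\theta|\ge1/A$. A smooth dyadic partition splits it into $O(\log A)$ pieces, on each of which $|\sin\theta|\asymp\delta_0$ for some $\delta_0\in[1/A,1]$. Such a piece satisfies the conditions of Lemma \ref{equi} with $\delta=\delta_0\log A$ and $H=2|s|/\delta_0$. We apply that lemma with modulus $n\ell$ and $j\in\{0,2K\}$. The errors in \eqref{T2} total
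\[
\ll(A|s|)^\eps\sum_{n,\ell\le A}\frac{A}{n\ell D^\kappa}|s|^{1/2}A^{2\Theta-1}\ll(A|s|)^\eps|s|^{1/2}A^{2\Theta}D^{-\kappa}.
\]

\smallskip\noindent\textbf{The main term.}
We have $\Phi_n=0$ for $n>A$, and $\int_\C|\Phi_n(z)||z|^{-1}da\,db\ll A^2/(nD^\kappa)$. So, at a cost of $O(A^{1+\eps}D^{-\kappa})$, we may extend the main terms to all $n$ and $\ell$. Their sum is then
\[
I:=\sum_{n,\ell\ge1}\frac{\mu(\ell)\chi_4(\ell)}{\ell\,h(n\ell)}\cdot\frac1\pi\int_\C\frac{\Phi_n(z)}{|z|}\,da\,db .
\]
The Mellin transform of $\omega$ converges for $\Re v<0$ and equals
\[
\widetilde\omega(v)=-\frac1v\int_1^2\omega'(y)y^v\,dy.
\]
This continues to $\C$, decays rapidly in vertical strips, and has a single pole, at $0$, with residue $-1$. Mellin inversion gives
\[
\Big(\frac{|b|}n\Big)^{1-s}\omega\Big(\frac{|b|}{nD}\Big)=\frac1{2\pi i}\int_{(1/4)}\Big(\frac{|b|}n\Big)^{1-w}D^{w-s}\widetilde\omega(w-s)\,dw .
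\]
We insert this in $I$, where all sums and integrals converge absolutely, and write $w=2-2r$. With $x,y,\chi$ as in the proof of Lemma \ref{level}, the sum over $n$ and $\ell$ is
\[
\sum_{n,\ell\ge1}\frac{\mu(\ell)\chi_4(\ell)\,n^{1-2r}}{\ell\,h(n\ell)}=\prod_p\Big(1+\frac{x-\chi y^2}{(1-x)(1-\chi y)}\Big)=\zeta(2r)Z(r).
\]
In polar coordinates, the integral over $z$ is
\[
\frac1\pi\int_\C\frac{V(|z|)}{|z|}E(\theta)|b|^{2r-1}da\,db=\frac2\pi\widetilde V(2r)\sum_{m=1}^{2K}\int_0^\pi e^{2im\theta}(\sin\theta)^{2r-1}d\theta .
\]
By \eqref{beta}, the product of these two expressions is exactly $\T_0(w)$. Thus
\[
I=\frac1{2\pi i}\int_{(1/4)}\T_0(w)D^{w-s}\widetilde\omega(w-s)\,dw .
\]
Move the contour to $\Re w=2-\eps$ or to $\Re w=1$. The pole at $w=s$ contributes $\T_0(s)$. By \eqref{T0bound}, the remaining integral is $O(KA^\eps D^{2-\kappa})$ in the first case and $O(A^{1+\eps}D^{1-\kappa})$ in the second. This completes the proof.
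\end{proof}

\subsubsection{Proof of Theorems \ref{thmGRH} and \ref{thmZF}}
Let $1\le T\le Q$. Choose a smooth function $\Psi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[1+1/T,\infty)$, and with $\Psi^{(j)}\ll_jT^j$. For $\frac12\le\Re s\le2$, integration by parts gives
\begin{equation}\label{Psi}
\widetilde\Psi(s)\ll_N|s|^{-1}(1+|s|/T)^{-N},\qquad\widetilde\Psi(s)=\frac1s+O\Big(\frac1T\Big).
\end{equation}

For $q\le2Q$ we have
\[
P(q)\ll A^\eps\min(KQA^{2\Theta-1},A).
\]
The first bound follows from \eqref{Pq}, \eqref{PNT} and partial summation, and the second from \eqref{trivial}. As $Q$ is an integer, the interval $(Q,Q+Q/T]$ contains at most $Q/T$ integers. Hence
\begin{equation}\label{unsmooth}
\sum_{q\le Q}P(q)=\sum_{q\ge1}P(q)\Psi(q/Q)+O\Big(\frac{A^\eps Q}T\min(KQA^{2\Theta-1},A)\Big).
\end{equation}

The trivial character has $L$-function $\zeta(s)L(s,\chi_4)$. So $\zeta(s)\ne0$ for $\Re s>\Theta$, and Littlewood's classical argument gives $1/\zeta(s)\ll|s|^\eps$ for $\Re s\ge\Theta+\eps$. By \eqref{dirichlet},
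\[
\sum_{q\ge1}P(q)\Psi(q/Q)=\frac1{2\pi i}\int_{(\Theta+\eps)}\frac{\T(s)}{\zeta(s)}\widetilde\Psi(s)Q^s\,ds .
\]
Replace $\T$ by $\T_0$, estimating the difference by Proposition \ref{switch} and \eqref{Psi}. In the resulting integral, move to $\Re s=2-\eps$ and replace $\widetilde\Psi(s)$ by $1/s$. By \eqref{T0bound} this costs $O(A^\eps KQ^2/T)$, which is absorbed by the error in \eqref{unsmooth} because $A\ge KQ$. What remains is the integral in Lemma \ref{level}. In view of \eqref{reduction}, we have shown that
\begin{multline}\label{master}
KQ^2\big(D_1(\F;f)-\mathcal R\big)\ll A^\eps\Big(KQ+\frac QT\min(KQA^{2\Theta-1},A)\Big)\\
+A^\eps\Big(\frac QD\Big)^\Theta\Big(T^{1/2}A^{2\Theta}+\min(KA^{2\Theta-1}D^2,AD)\Big).
\end{multline}

For Theorem \ref{thmGRH} we have $\Theta=\frac12$ and $KQ\le A\le KQ^2$. Take
\[
D=(A/K)^{1/2},\qquad T=(KQ^2/A)^{1/2},
\]
and use the first entry of each minimum. The right side of \eqref{master} is then $O(A^\eps(AKQ^2)^{1/2})$. Since $A/(KQ^2)=(KQ)^{\sigma-1-\nu}$, the theorem follows.

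For Theorem \ref{thmZF}, take
\[
T=(QA^{1-2\Theta})^\lambda,\qquad D=T^{1/2}A^{2\Theta-1},
\]
and use the second entry of each minimum. We have
\[
\frac A{KQT}=(KQ)^{(1+\lambda(2\Theta-1))(\sigma-\sigma_\Theta)}\le(KQ)^{\sigma-\sigma_\Theta}\le1,
\]
so $1\le T\le Q$. The choice of $\lambda$ gives $(D/Q)^{1-\Theta}=1/T$, so $1\le D\le Q\le A$. The right side of \eqref{master} is then $O(A^{1+\eps}Q/T)$, and the theorem follows. \qed

\subsubsection{Proof of Corollary \ref{cor}}
Fix $1\le\sigma<1+\nu_0$, or $\sigma=1$ if $\nu_0=0$. Let $g$ be smooth, real, even, supported in $[-\sigma/2,\sigma/2]$, and of integral $1$. Put $\widehat f=g*g$, so that $f\ge0$ on $\R$ and $f(0)=1$. Central zeros have even order. So, under GRH, the proportion of $\xi$ with $L(\frac12,\xi)=0$ is at most $\frac12D_1(\F;f)$. By Theorem \ref{thmGRH} or Theorem \ref{thmU}, this tends to
\[
\frac12\widehat f(0)-\frac14\int_{-1}^1\widehat f(u)\,du.
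\]
Now let $g$ tend to $\sigma^{-1}\mathbf 1_{[-\sigma/2,\sigma/2]}$ in $L^2$. Then $\widehat f(u)$ tends uniformly to $\sigma^{-1}\max(1-|u|/\sigma,0)$, and the last display tends to $1/(4\sigma^2)$. Finally let $\sigma\to1+\nu_0$. \qed

\section{Proof of Proposition \ref{landau}}

Here $Q=1$, and nothing is assumed about zeros. We may suppose that $\delta<1$. A comparison of Euler factors gives, for $\Re r>\frac12$,
\[
\zeta(2r)B(r)=\sum_{b\ge1}\frac{\mathfrak S(b)}{b^{2r}},\qquad\mathfrak S(b):=\prod_{p\nmid b}\Big(1-\frac{\chi_4(p)}{p-1}\Big),
\]
and $0<\mathfrak S(b)\ll b^\eps$. Let $V$ be any function in $C_c^\infty(0,\infty)$, and let $k\ge1$. Moving the contour to $\Re r=1$ and using \eqref{beta}, we obtain
\begin{multline}\label{HL}
\frac1{\pi i}\int_{(\eps)}\widetilde V(2r)\zeta(1-2r)B(r)X_{2k}(r)\,dr\\
=\sum_{b\ge1}\mathfrak S(b)\int_0^\pi V\Big(\frac b{\sin\theta}\Big)\frac{\cos4k\theta}{\sin\theta}\,d\theta .
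\end{multline}
Call this quantity $J_k(V)$, and put
\[
\Delta_k(V):=\frac14\sum_{z\in\PP}\frac{\Lambda(z)V(|z|)}{|z|}\cos4k\theta-J_k(V),\qquad\Sigma(K,V):=\sum_{k\le K}\Delta_k(V).
\]
These depend only on the restriction of $V$ to $[1,\infty)$.

By \eqref{reduction}, the hypothesis says that $\Sigma(K,V)\ll_fK^{1-\delta}\log K$ when $V(x)=\widehat f(\log x/\log K)$. For each $K$, the left side is a continuous linear functional of $\widehat f$ on the Fr\'echet space of smooth even functions supported in $[-\sigma,\sigma]$. By the uniform boundedness principle, the implied constant is $O(\|\widehat f\|_{C^j})$ for some fixed $j$.

Fix a non-zero smooth function $v\ge0$ supported in $[1,1.1]$, and let $V(x)=v(x/X)$ with $X$ large. If $K\ge K_0:=(2X)^{1/\sigma}$, we may take $\widehat f(u)=v(K^{|u|}/X)$, whose $C^j$ norm is $O(\log^jK)$. Hence
\[
\Sigma(K,V)\ll K^{1-\delta/2}\qquad(K\ge K_0).
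\]
For $K<K_0$ we have $\Sigma(K,V)\ll X^{1+\eps}$. Indeed, the sum over $z$ is bounded using $\sum_{k\le K}\cos4k\theta\ll|z|/\min(|a|,|b|)$, and the left side of \eqref{HL} shows that $J_k(V)\ll X^\eps$.

Fix $g_0\in C_c^\infty(0,\frac32)$ with $g_0=1$ on $[0.9,1.1]$ and $\int g_0=0$. Let $g$ be the function of period $\pi/2$ which equals $Xg_0(X|\theta|)$ for $|\theta|\le\pi/4$. Then
\[
g(\theta)=\sum_{k\ge1}w(k/X)\cos4k\theta,\qquad w(y):=\frac8\pi\int_0^\infty g_0(x)\cos(4xy)\,dx .
\]
As $w$ is an even Schwartz function, $w'(y)\ll|y|(1+|y|)^{-4}$. Partial summation gives
\begin{equation}\label{small}
\sum_{k\ge1}w(k/X)\Delta_k(V)\ll X^{1+\eps}(K_0/X)^2+X^{1-\delta/2}=o(X).
\end{equation}

The left side of \eqref{small} is obtained from $\Delta_k(V)$ on replacing $\cos4k\theta$ by $g(\theta)$. In the sum over $z$, the supports of $v$ and $g_0$ force $\min(|a|,|b|)=1$, and then $g(\theta)=X$. That sum therefore equals
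\[
2X\sum_{a\ge1}\Lambda(a^2+1)\frac{V(\sqrt{a^2+1})}{\sqrt{a^2+1}} .
\]
On the right side of \eqref{HL}, the angles near $0$ and $\pi$ contribute only when $b=1$, and they give $(2+o(1))X\mathfrak S(1)\int v(y)\,dy/y$. On the support of $g$ near $\pi/2$ we have $V(b/\sin\theta)/\sin\theta=V(b)+O(X^{-2})$. There $g$ has integral zero and bounded $L^1$ norm, and only $b\ll X$ occur, so these angles contribute $O(1)$.

It now follows from \eqref{small} that $\sum_{a\le2X}\Lambda(a^2+1)\gg X$. For $a\ge1$ the number $a^2+1$ is not a square, and higher prime powers contribute $O(X^{2/3+\eps})$. So $a^2+1$ is prime infinitely often. \qed

\end{document}
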